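\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\head}[1]{\par\medskip{\bf #1}}

\begin{document}

\begin{center}
{\large A SHORT PROOF OF THE THEOREM\\ ON TWO-DIMENSIONAL DIRICHLET SPECTRUM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\itshape
Akhunzhanov and Shatskov proved that the products
$q_{n+1}|q_nv-p_n|^2$, formed from the Euclidean best approximations
to $v\in\mathbb{R}^2$, can be placed in arbitrary prescribed open
subintervals of $[0,2/\sqrt3]$, one for each $n$. They deduced that
this segment is the two-dimensional Dirichlet spectrum. We give a
short proof of their theorem in full. The best approximations are
generated by a recurrence with explicit coefficients, and the geometry
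of cylinders is replaced by one limit of complex numbers.
\end{abstract}

\vspace{4ex}

The problem has its origin in approximation to a single number. For an
irrational $\alpha$ let
$\psi_\alpha(t)=\min_{1\leqslant q\leqslant t}\|q\alpha\|$, where
$\|\cdot\|$ is the distance to the nearest integer. The values of
$\limsup_{t\to\infty}t\,\psi_\alpha(t)$ form the Dirichlet spectrum.
Its least element $(5+\sqrt5)/10$ was found by Szekeres \cite{Sz}. The
spectrum begins with a discrete part and ends with a segment; see
Divi\v{s} \cite{Di} and Ivanov \cite{Iv}, whose arguments use continued
fractions.

In the plane the answer is simpler. We identify $\mathbb{R}^2$ with
$\mathbb{C}$, so that the Euclidean norm is the absolute value and a
point of $\mathbb{Z}^3$ is a pair $\w=(q,p)$ with $q\in\mathbb{Z}$,
$p\in\mathbb{Z}[i]$.

\head{Definition.} For $v=x+iy$ and $t\geqslant1$ put
$$
\psi_v(t)=\min_{1\leqslant q\leqslant t}\ \min_{p\in\mathbb{Z}[i]}|qv-p|.
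$$
Call $v$ \emph{totally irrational} if $1,x,y$ are linearly independent
over $\mathbb{Z}$. The spectrum $\mathbb{D}_2$ consists of the numbers
$\limsup_{t\to\infty}t\,\psi_v^2(t)$ for all such $v$.

\head{Definition.} Let $q_0=1$, let $q_1<q_2<\dots$ be the points where
the step function $\psi_v$ drops, and let $p_n\in\mathbb{Z}[i]$ be
nearest to $q_nv$. The vectors $(q_n,p_n)$ are the \emph{best
approximations} to $v$.

\medskip
Since $\psi_v(t)=|q_nv-p_n|$ for $q_n\leqslant t<q_{n+1}$, we have
\begin{equation}\label{sup}
\limsup_{t\to\infty}t\,\psi_v^2(t)=\limsup_{n\to\infty}q_{n+1}|q_nv-p_n|^2.
\end{equation}

As in \cite{AS}, the upper bound for the spectrum comes from Mahler's
theorem \cite{Ma}: a lattice in $\mathbb{R}\times\mathbb{C}$ with no
non-zero point in the cylinder $\{(u,z):|u|<1,\ |z|<1\}$ has determinant
at least $\sqrt3/2$. If $R=\psi_v(t)>0$, the lattice of points
$(q/t,(qv-p)/R)$ is of this kind (for $q=0$ note that $R<1$), and its
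determinant is $1/(tR^2)$. Hence
\begin{equation}\label{mahler}
t\,\psi_v^2(t)\leqslant 2/\sqrt3\qquad\text{for all } v \text{ and all } t\geqslant1.
\end{equation}

The next three theorems, listed in increasing order of strength, are due
to Akhunzhanov and Shatskov \cite{AS}.

\head{Theorem 1.} $\mathbb{D}_2=[0,2/\sqrt3]$.

\head{Theorem 2.} {\it For each $\lambda\in[0,2/\sqrt3]$, continuum many
totally irrational $v$ satisfy
$\lim_{n\to\infty}q_{n+1}|q_nv-p_n|^2=\lambda$.}

\head{Theorem 3.} {\it For any non-empty open intervals
$\Delta_0,\Delta_1,\ldots\subset[0,2/\sqrt3]$, continuum many totally
irrational $v$ satisfy}
$$
q_{n+1}|q_nv-p_n|^2\in\Delta_n\qquad\text{\it for every } n\geqslant0.
$$

\head{Remark.} Theorem 2 follows from Theorem 3 with
$\Delta_n=(\lambda-2^{-n},\lambda+2^{-n})\cap(0,2/\sqrt3)$. Theorem 1
follows from Theorem 2, \eqref{sup} and \eqref{mahler}. So only
Theorem 3 needs a proof. Ours uses no outside result.

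\medskip
The proof in \cite{AS} chooses each new best approximation by means of a
family of cylinders. This family is parametrized in three ways, a region
of empty cylinders is carried from one set of parameters to another, and
an integer point is found in it by the density of an irrational
rotation. Akhunzhanov and Moshchevitin \cite{AM} made the method
quantitative, and Agin \cite{Ag} adapted it to other norms.
Schleischitz \cite{Sc} found the spectrum for the maximum norm. Agin and
Weiss \cite{AW} extended Theorem 1 to all norms and to matrices of all
sizes other than $1\times1$. Their topological argument takes as input
the fact that almost every point gives the top of the spectrum. It
controls only the upper limit, so it does not give Theorems 2 and 3.

We keep from \cite{AS} the plan of constructing the best approximations
one at a time and testing each at its own rational point. That three
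consecutive vectors may be taken to form a basis of $\mathbb{Z}^3$, and
so to obey a recurrence such as \eqref{rec} below, appears in
\cite{AM,Ag}. Those papers also single out the exceptional vector
$\w_{n+1}-\w_n$. The plane lattice $\mathbb{Z}^2+\mathbb{Z}\,p/q$
attached to a rational point is a known tool; see Cheung \cite{Ch}. We
describe its shape in the classical way, by a point $\tau$ of the upper
half-plane. What we add is the use of the rule \eqref{tau} by which
$\tau$ changes, together with the explicit choice \eqref{m}, which
brings $\tau$ close to any desired value modulo $1$ in a single step.

\head{Proof of Theorem 3.}

We shall define integer vectors $\w_n=(q_n,p_n)$ first, and show at the
end that they are the best approximations to some $v$. Put
$\w_{-2}=(0,1)$, $\w_{-1}=(0,i)$, $\w_0=(1,0)$ and
\begin{equation}\label{rec}
\w_{n+1}=m\,\w_n+k\,\w_{n-1}+\w_{n-2}\qquad(n\geqslant0).
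\end{equation}
The integers $m,k$ are chosen anew at each step, always so that
$q_{n+1}>q_n$. For any such choice $\det(\w_{n-2},\w_{n-1},\w_n)=1$, so
three consecutive vectors form a basis of $\mathbb{Z}^3$. Write
$\xi_n(v)=q_nv-p_n$ for $n\geqslant-2$, and
$$
v_n=\frac{p_n}{q_n},\qquad
\tau_n=-\frac{\xi_{n-2}(v_n)}{\xi_{n-1}(v_n)}\qquad(n\geqslant0).
$$

\head{Lemma 1.} {\it For $n\geqslant0$ we have $\xi_{n-1}(v_n)\neq0$ and
\begin{gather}
q_n\,|\xi_{n-1}(v_n)|^2\,\Im\tau_n=1,\label{area}\\
\tau_{n+1}=\frac{m+\beta_n}{k-\tau_n},\label{tau}
\end{gather}
where $\beta_n\in\mathbb{C}$ depends only on $\w_{n-2},\w_{n-1},\w_n$.}

\head{Proof.} The real linear map $(q,p)\mapsto(q,qv_n-p)$ has
determinant $1$ and sends $\w_n$ to $(q_n,0)$. Therefore
$$
1=\det(\w_{n-2},\w_{n-1},\w_n)
=q_n\Im\bigl(\overline{\xi_{n-2}(v_n)}\;\xi_{n-1}(v_n)\bigr),
$$
which gives $\xi_{n-1}(v_n)\neq0$ and \eqref{area}. Next, the product
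$(q,p)\wedge(q',p')=qp'-q'p$ is bilinear and skew-symmetric, and
$\xi_\nu(v_n)=(\w_\nu\wedge\w_n)/q_n$. So by \eqref{rec}
$$
\tau_{n+1}=-\frac{\w_{n-1}\wedge\w_{n+1}}{\w_n\wedge\w_{n+1}}
=\frac{m\,(\w_{n-1}\wedge\w_n)+\w_{n-1}\wedge\w_{n-2}}
      {k\,(\w_{n-1}\wedge\w_n)+\w_{n-2}\wedge\w_n}.
$$
Dividing the numerator and the denominator by $\w_{n-1}\wedge\w_n$, we
get \eqref{tau}. \hfill$\Box$

\head{Lemma 2.} {\it Let $n\geqslant0$ and let $\w_{-2},\dots,\w_n$ be
given. One can choose $m=m(k)$ in \eqref{rec} so that $q_{n+1}\to+\infty$
and $v_{n+1}\to v_n$ as $k\to+\infty$, and so that for each large $k$
the following hold for all $v$ in some neighbourhood of $v_{n+1}$:
\begin{itemize}
\item[$(A_n)$] $q_{n+1}|\xi_n(v)|^2\in\Delta_n$;
\item[$(B_n)$] $|\xi_{n+1}(v)|<|\xi_n(v)|<|qv-p|$ for every integer
vector $(q,p)$ with $0<q<q_{n+1}$, other than $\w_n$ and
$\w_{n+1}-\w_n$;
\item[$(C_n)$] $|\xi_{n-1}(v)|<|\xi_n(v)-\xi_{n-1}(v)|$.
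\end{itemize}}

\head{Remark.} At $v=v_{n+1}$ the vectors $\w_n$ and $\w_{n+1}-\w_n$
approximate equally well, which is why the second is left out of
$(B_n)$. Condition $(C_{n+1})$ breaks this tie one step later.

\head{Proof.} Fix $\lambda\in\Delta_n$ and put $z=\frac12+\frac i\lambda$.
Since $0<\lambda<2/\sqrt3$,
$$
\operatorname{dist}(z,\mathbb{Z})^2=\frac14+\frac1{\lambda^2}>1.
$$
By \eqref{area} we have $\Im\tau_n>0$, so $z=r+s\tau_n$ with real $r$ and
$s>0$. Take
\begin{equation}\label{m}
m=k\lfloor sk\rfloor+\lfloor rk\rfloor .
\end{equation}
As $k\to+\infty$ we have $m\sim sk^2$, hence $\w_{n+1}/m\to\w_n$. Thus
$q_{n+1}\to+\infty$ and $v_{n+1}\to v_n$. By \eqref{tau}, the number
$\tau=\tau_{n+1}$ satisfies
\begin{equation}\label{lim}
\tau-\lfloor sk\rfloor
=\frac{\lfloor rk\rfloor+\lfloor sk\rfloor\tau_n+\beta_n}{k-\tau_n}
\;\longrightarrow\; r+s\tau_n=z .
\end{equation}
So for every large $k$ we have $q_{n+1}>q_n$ and
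$$
\frac1{\Im\tau}\in\Delta_n,\qquad
\operatorname{dist}(\tau,\mathbb{Z})>1,\qquad
\Re\tau>0.
$$

Fix such a $k$. We first check the three conditions at $v=v_{n+1}$, where
$\xi_{n+1}=0$, $\xi_n\neq0$ and $\xi_{n-1}=-\tau\xi_n$. Condition $(A_n)$
holds because $q_{n+1}|\xi_n|^2=1/\Im\tau$ by \eqref{area}. Condition
$(C_n)$ reads $|\tau|<|1+\tau|$, and holds because $\Re\tau>0$. For
$(B_n)$, write $(q,p)=a\w_{n+1}+b\w_n+c\w_{n-1}$ with
$a,b,c\in\mathbb{Z}$. Then
$$
|qv-p|=|b-c\tau|\,|\xi_n|.
$$
If $|c|=1$, then $|b-c\tau|\geqslant\operatorname{dist}(\tau,\mathbb{Z})>1$.
If $|c|\geqslant2$, then $|b-c\tau|\geqslant2\Im\tau>\sqrt3$. Hence
$|qv-p|\leqslant|\xi_n|$ forces $c=0$ and $|b|\leqslant1$. In that case
$0<aq_{n+1}+bq_n<q_{n+1}$ leaves only $(a,b)=(0,1)$ and $(1,-1)$, which
give the two excluded vectors.

On the disc $|v-v_{n+1}|\leqslant1$ the inequality $|\xi_n(v)|<|qv-p|$
can fail for only finitely many $(q,p)$ with $0<q<q_{n+1}$. So there the
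three conditions amount to finitely many strict inequalities between
continuous functions of $v$, and they persist near $v_{n+1}$.
\hfill$\Box$

\medskip
We now choose the vectors $\w_n$ by induction, together with closed discs
$D_0\supset D_1\supset\cdots$ of positive radii centred at
$v_0,v_1,\dots$. Let $D_0$ be the unit disc. Given $\w_{-2},\dots,\w_n$
and $D_n$, apply Lemma 2 with $k$ so large that $v_{n+1}$ is an interior
point of $D_n$. Let $D_{n+1}\subset D_n$ be a closed disc about $v_{n+1}$
on which $(A_n)$, $(B_n)$, $(C_n)$ hold.

Let $v$ be a common point of all the discs. For every $n\geqslant0$,
conditions $(B_n)$ and $(C_{n+1})$ together give
$$
|\xi_{n+1}(v)|<|\xi_n(v)|<|qv-p|\qquad
\text{whenever } 0<q<q_{n+1},\ (q,p)\neq\w_n .
$$
Thus for $q_n\leqslant t<q_{n+1}$ the minimum defining $\psi_v(t)$ is
attained at $\w_n$ alone, and $\psi_v$ drops at $q_{n+1}$. As $q_0=1$, the
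vectors $\w_0,\w_1,\dots$ are exactly the best approximations to $v$. The
required inclusions are the conditions $(A_n)$.

The point $v$ is totally irrational. Indeed, suppose that a linear form
$\ell$ on $\mathbb{R}^3$ with integer coefficients vanishes at $(1,v)$.
By $(A_n)$ we have $\xi_n(v)\to0$, so the integers
$\ell(\w_n)=-\ell(0,\xi_n(v))$ are zero for large $n$. Then $\ell$
vanishes on a basis, and $\ell=0$.

It remains to count the points $v$. At each step we may use either of two
values of $k$ that give different $q_{n+1}$. Since $\w_{n+1}$ is
primitive, they give different points $v_{n+1}$, and the two discs
$D_{n+1}$ can be taken disjoint. Different infinite sequences of these
binary choices then lead to different $v$, so there are continuum many.
Theorem 3 is proved. \hfill$\Box$

\head{Remark.} The only information about earlier steps that Lemma 2
uses is that $q_n>0$ and $\det(\w_{n-2},\w_{n-1},\w_n)=1$, so no
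estimates are carried through the induction. Since $k$ may be as large
as we like, the ratios $q_{n+1}/q_n$ can also be made to grow arbitrarily
fast, which recovers \cite[Theorem 1]{AM}. We have not estimated the rate
of convergence in \eqref{lim}, and so do not obtain the upper bound for
these ratios in \cite[Theorem 2]{AM}.

\end{document}
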